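# The optimal recovery threshold of zig-zag bivariate polynomial codes, and MDS codes that need no computation order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hasırcıoğlu, Gómez-Vilardebó and Gündüz introduced zig-zag bivariate polynomial codes for multiplying two matrices split into $K$ and $L$ blocks. For a strip height $\mu$ dividing $L$, they obtained the recovery threshold $KL+\max\{0,(\mu-2)(L/\mu-1)\}$. We prove that the same codes have threshold exactly $KL$, which is optimal. We then remove the computation order and the divisibility condition. If each worker stores at most $a$ and $b$ generic combinations of the blocks of the two matrices, and $a/K+b/L\le 1$, then any $KL$ of the workers' products suffice. This storage condition is necessary when $K=L$ and $a=b$.

## 1. Introduction

### 1.1 Setting

A master wants to compute $AB$, where $A$ has row blocks $A_1,\dots,A_K$ and $B$ has column blocks $B_1,\dots,B_L$. Each of $N$ workers stores some linear combinations of the $A_k$ and some of the $B_l$. It returns products of these combinations one at a time.

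Combinations with coefficient vectors $u\in\mathbb F^K$ and $v\in\mathbb F^L$ multiply to the combination of the unknown blocks $A_kB_l$ with coefficient tensor $u\otimes v$. A set of results is *decodable* if its tensors span $\mathbb F^K\otimes\mathbb F^L$. The *recovery threshold* is the least number of results that is always decodable, however the progress is distributed among the workers. It is at least $KL$.

The bivariate polynomial codes of [1] use
$$A(x)=\sum_k A_kx^{k-1},\qquad B(y)=\sum_l B_ly^{l-1}.$$
Worker $i$ has a point $(x_i,y_i)$ and computes products $A^{(j)}(x_i)B^{(l)}(y_i)$ of derivatives, indexed by cells $(j,l)$ with $0\le j<K$ and $0\le l<L$.

Fix a divisor $\mu$ of $L$. In the *N-zig-zag order*, the cell $(j,\,q\mu+r)$ with $0\le r<\mu$ has position
$$qK\mu+j\mu+r .$$
Thus a worker goes through horizontal strips of height $\mu$, column by column within each strip. Let $Z(n)$ be the set of cells with position less than $n$. These are the first $n$ results of a worker. This code is called BPC-NZO, and exchanging $x$ and $y$ gives BPC-ZZO.

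### 1.2 Previous results

Polynomial codes [2] and random Khatri–Rao codes [3] have threshold $KL$, but they use each stored block in only one product. Product codes [4] use all pairs of stored blocks, but some of their results can be redundant.

The main theorem of [1], based on the coalescence method of [9], states that for almost all real points BPC-NZO is decodable from
$$KL+\max\{0,(\mu-2)(L/\mu-1)\}\tag{1}$$
results, and symmetrically for BPC-ZZO. This equals $KL$ only for $\mu\in\{1,2,L\}$.

I know of no later improvement of (1). The secure codes in [5] store one block of $A$ per worker, and the multivariate codes in [6] are analysed on Cartesian grids. Das and Ramamoorthy [7] study the same threshold for sparse encodings. Decodability for generic coefficient vectors is a question about the generic tensor matroid. Brakensiek, Dhar, Gao, Gopi and Larson [8] describe that matroid when $\min(K,L)\le3$, and in some cases with very few parity checks.

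### 1.3 New results

Let $\mathcal P_{K,L}$ be the space of $f\in\mathbb F[x,y]$ with $\deg_xf<K$ and $\deg_yf<L$. Write $[n]=\{1,\dots,n\}$.

**Theorem 1.** *Let $\mu\mid L$, and let $\mathbb F$ have characteristic $0$ or at least $\max(K,L)$. Let $n_1,\dots,n_N\ge0$ be integers with sum $KL$. Then the determinant of the $KL$ functionals*
$$f\longmapsto\partial_x^j\partial_y^lf(x_i,y_i),\qquad i\in[N],\ (j,l)\in Z(n_i),$$
*on $\mathcal P_{K,L}$ is a nonzero polynomial in the $x_i$ and $y_i$.*

*Hence, for almost all real points, BPC-NZO and BPC-ZZO have recovery threshold exactly $KL$.*

This removes the whole overhead in (1) without changing the code. The second theorem uses generic coefficient vectors in place of derivatives.

**Theorem 2.** *Let $\mathbb F$ be any field, and let $a,b\ge1$ be integers with*
$$\frac aK+\frac bL\le1.\tag{2}$$
*Let $E_1,\dots,E_N$ be arbitrary subsets of $[a]\times[b]$ with $\sum_i|E_i|=KL$. Then the determinant of the $KL$ tensors*
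$$u_{ik}\otimes v_{il},\qquad i\in[N],\ (k,l)\in E_i,$$
*is a nonzero polynomial in the entries of the vectors $u_{ik}\in\mathbb F^K$ and $v_{il}\in\mathbb F^L$.*

*Hence, for almost all real vectors, the code is MDS: any $KL$ of its $Nab$ products are decodable.*

Workers may therefore compute in any order, lose results, and store different numbers $a_i\le a$ and $b_i\le b$ of blocks. The case $a=b=1$ is the MDS theorem for the non-systematic codes of [3].

For example, suppose that $K=L$ and that each worker can store $\sigma\le K$ blocks in total. Theorem 2 gives threshold $KL$ with $\lfloor\sigma^2/4\rfloor$ products per worker, and both numbers are optimal. If $K$ is prime, the zig-zag codes allow only $\sigma-1$ products per worker with this storage.

In both theorems the last sentence follows from the determinant statement, because there are only finitely many patterns of results. Over a finite field, the Schwartz–Zippel lemma applies to uniformly random parameters. It bounds the failure probability for a given pattern by $KL(K+L-2)/(2|\mathbb F|)$ in Theorem 1, and by $2KL/|\mathbb F|$ in Theorem 2.

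Section 4 shows that neither $\mu\mid L$ nor (2) can be dropped. The proofs use no result of [1]. Throughout them we may assume that $\mathbb F$ is algebraically closed.

## 2. Proof of Theorem 1

We substitute powers of a parameter $t$ for the $x_i$ and let $t\to0$, in the spirit of the tropical and diagram-cutting methods of [10, 11]. A scheduling lemma supplies the exponents. The limiting system is then solved one power of $x$ at a time.

### 2.1 A transversality lemma

The following is a form of the classical Wronskian argument; compare [12]. The hypotheses on $\mu$, $L$ and $\mathbb F$ are those of Theorem 1.

**Lemma 3.** *Let $1\le m\le\mu$, and let $S$ be a subspace of $R=\mathbb F[y]/(y^\mu)$ with $\dim S\le\mu-m$. Let $e$ be an integer with $\mu\mid e+m$ and $-L<e+m\le L$. Then there is $z\ne0$ such that $(y+z)^eh\notin S$ for every nonzero polynomial $h$ of degree less than $m$.*

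*Proof.* Put $E=e+m-1$. The integers $E,E-1,\dots,E-\mu+2$ lie strictly between two consecutive multiples of $\mu$ in $[-L,L]$. They are therefore nonzero in $\mathbb F$, and so $\binom El\neq0$ in $\mathbb F$ for $0\le l<\mu$.

Choose independent linear forms $\omega_1,\dots,\omega_m$ on $R$ that vanish on $S$. After Gaussian elimination, the numbers $l_j=\min\{l:\omega_j(y^l)\neq0\}$ are distinct. The Laurent polynomial
$$\varphi_j(z)=\omega_j\big((y+z)^E\big)=\sum_{l<\mu}\binom El\omega_j(y^l)\,z^{E-l}$$
has leading term $\gamma_jz^{E-l_j}$ with $\gamma_j\ne0$. The coefficient of the highest possible power of $z$ in the Wronskian of $\varphi_1,\dots,\varphi_m$ is
$$\pm\prod_j\gamma_j\prod_{i<j}(l_j-l_i)\neq0 .$$

Choose $z\neq0$ at which the Wronskian is nonzero. The $r$-th derivative of $\varphi_j$ is $E(E-1)\cdots(E-r+1)\,\omega_j((y+z)^{E-r})$. Hence the matrix $\big(\omega_j((y+z)^{E-r})\big)$, with $j\in[m]$ and $0\le r<m$, is invertible. So $(y+z)^e,\dots,(y+z)^{e+m-1}$ are linearly independent modulo $S$, which is the claim. ∎

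### 2.2 A scheduling lemma

**Lemma 4.** *Let $0\le n_i\le K\mu$ be integers with $\sum_i n_i=KL$. There exist an integer matrix $(M_{ik})_{i\in[N],k\in[K]}$, affine functions $\lambda_i$ with integer coefficients, and integers $\theta_k$, such that the following hold with $w_{ik}=\lambda_i(k)-\theta_k$.*

- **(S1)** *$0\le M_{ik}\le\mu$, row $i$ of $M$ has sum $n_i$, and every column has sum $L$.*
- **(S2)** *If $w_{ik}<0$ then $M_{ik}=\mu$. If $w_{ik}>0$ then $M_{ik}=0$.*
- **(S3)** *For each column $k$ there is an index $p_k$ with this property: if $i\ne p_k$ and $w_{ik}=0$, then the numbers $w_{ik'}$ with $k'>k$ are all positive or all negative.*

The construction serves the shortest jobs first, except that a job with no slack left must run. This is the "zero laxity" rule of real-time scheduling.

*Proof.* We may sort the $n_i$. We prove the following statement by downward induction on $s\in[K+1]$. For integers
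$$0\le n_1\le\dots\le n_N\le(K-s+1)\mu,\qquad\sum_in_i=(K-s+1)L,$$
there are data on the columns $s,\dots,K$ that satisfy (S1)–(S3) and also

- **(S4)** $\lambda_1(k)<\dots<\lambda_N(k)$ for all integers $1\le k<s$.

The case $s=1$ is the lemma. For $s=K+1$, take the constant functions $\lambda_i=i$.

Let $s\le K$ and put $c=K-s$. Define
$$m_i^-=\max(0,n_i-c\mu),\qquad m_i^+=\min(\mu,n_i).$$
Then $m_i^-\le n_i/(c+1)\le m_i^+$, so $\sum m_i^-\le L\le\sum m_i^+$.

Start with $M_{is}=m_i^-$. Raise these entries towards $m_i^+$, in the order $i=1,2,\dots$, until their sum is $L$. This gives an index $p$ with
$$M_{is}=m_i^+\ \ (i<p),\qquad m_p^-\le M_{ps}\le m_p^+,\qquad M_{is}=m_i^-\ \ (i>p).$$
The remainders $n_i'=n_i-M_{is}$ equal $\max(n_i-\mu,0)$ for $i<p$ and $\min(n_i,c\mu)$ for $i>p$. Also
$$\max(n_p-\mu,0)\le n_p'\le\min(n_p,c\mu).$$
So the $n'_i$ are nondecreasing, lie in $[0,c\mu]$, and have sum $cL$. Apply the induction hypothesis to them on the columns $s+1,\dots,K$.

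Put $p_s=p$, $\theta_s=\lambda_p(s)$, and
$$D^-=\{i<p:n_i'=0\},\qquad D^+=\{i>p:n_i'=c\mu\}.$$
These are an initial and a final segment of $[N]$. For $i\in D^-\cup D^+$, replace $\lambda_i$ by
$$\lambda_i(k)=\theta_s+C(p-i)(k-s),$$
where $C$ is a large integer. Keep the other functions. Property (S1) is clear, and we check the rest according to the position of $k$.

*For $k>s$.* If $i\in D^-$, then $w_{ik}>0$ and $M_{ik}=0$. If $i\in D^+$, then $w_{ik}<0$ and $M_{ik}=\mu$. The other rows are unchanged, so (S2) and (S3) still hold in these columns.

*For $k=s$.* We have $w_{is}=0$ for $i\in D^-\cup D^+\cup\{p\}$. An unchanged row $i<p$ has $w_{is}<0$ by the inductive (S4), and $M_{is}=\mu$ because $n_i'>0$. An unchanged row $i>p$ has $w_{is}>0$, and $M_{is}=0$ because $n_i'<c\mu$. This gives (S2), and (S3) follows from the preceding paragraph.

*For $k<s$.* The new values $\theta_s+C(i-p)(s-k)$ increase with $i$. For large $C$ they lie below all unchanged values when $i\in D^-$, and above all of them when $i\in D^+$. This gives (S4). ∎

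### 2.3 The limiting system

Fix data as in Lemma 4. Put $\epsilon_i=1$ if $w_{iK}<0$, and $\epsilon_i=0$ otherwise. The last column of $M$ shows that
$$\mu\sum_i\epsilon_i\le L.\tag{3}$$

For distinct $y_1,\dots,y_N\in\mathbb F$, let
$$\Pi=\prod_i(y-y_i)^{\epsilon_i\mu},\qquad V=\{h/\Pi:\ h\in\mathbb F[y],\ \deg h<L\}.$$
Equivalently, $V$ consists of the rational functions of degree less than $L-\mu\sum\epsilon_i$ that have pole order at most $\epsilon_i\mu$ at each $y_i$ and no other finite poles. Here degree means numerator degree minus denominator degree.

For $g\in V$ and $0\le l<\mu$, let $[g]_{il}$ be the coefficient of $(y-y_i)^{l-\epsilon_i\mu}$ in the Laurent expansion of $g$ at $y_i$. For $r\le\mu$,
$$[g]_{il}=0\text{ for all }l<r\quad\Longleftrightarrow\quad(y-y_i)^r\text{ divides }\Pi g.\tag{4}$$

Let $d_l(n)$ be the number of integers in $[0,n)$ that are congruent to $l$ modulo $\mu$, and put
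$$\nu_{is}=\sum_{k\ge s,\ w_{ik}=0}M_{ik}.$$

Let $c=(c_{ikl})$ be an array of nonzero constants. The system $\Sigma_s(c)$ has unknowns $g_s,\dots,g_K\in V$. For each worker $i$ and each $0\le l<\mu$, its equations are
$$[g_k]_{il}=0\qquad\text{for all }k\ge s\text{ with }w_{ik}<0,\tag{5}$$
$$\sum_{k\ge s,\ w_{ik}=0}c_{ikl}\,H(k)\,[g_k]_{il}=0\qquad\text{for all polynomials }H\text{ with }\deg H<d_l(\nu_{is}).\tag{6}$$

**Lemma 5.** *For every $s\in[K+1]$ and every array $c$ of nonzero constants, there are distinct $y_1,\dots,y_N$ for which $\Sigma_s(c)$ has only the zero solution.*

*Proof.* We use downward induction on $s$. For $s=K+1$ there are no unknowns. Let $s\le K$, and put
$$p=p_s,\qquad m=M_{ps},\qquad D=\{i\neq p:w_{is}=0\}.$$

For $i\ne p$, the equations of worker $i$ in $\Sigma_s(c)$ are its equations in $\Sigma_{s+1}(c)$ together with
$$[g_s]_{il}=0\qquad(l<M_{is}).\tag{7}$$
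If $w_{is}\ne0$, this follows from (S2). If $i\in D$, then (S3) shows that the sum in (6) has the single term $k=s$ and that $\nu_{is}=M_{is}\le\mu$. So (6) is exactly (7).

If $w_{ps}\neq0$, the same description holds for $i=p$. Then (4) and $\sum_iM_{is}=L$ force $g_s=0$, and the induction hypothesis finishes the proof. Assume from now on that $w_{ps}=0$.

**Step 1: the constraint from the later columns.** We form a relaxed system in unknowns $\tau=(\tau_0,\dots,\tau_{\mu-1})\in\mathbb F^\mu$ and $g_{s+1},\dots,g_K\in V$. It is obtained from $\Sigma_s(c)$ by deleting the equations (7) and writing $\tau_l$ in place of $[g_s]_{pl}$. Equation (6) for worker $p$ becomes
$$c_{psl}H(s)\tau_l+\sum_{k>s,\ w_{pk}=0}c_{pkl}H(k)[g_k]_{pl}=0\qquad(\deg H<d_l(\nu_{ps})).\tag{8}$$

Let $\Lambda$ be the set of residues modulo $\mu$ of $\nu_{ps}-m,\dots,\nu_{ps}-1$. Then $|\Lambda|=m$. Moreover $d_l(\nu_{p,s+1})$ equals $d_l(\nu_{ps})-1$ for $l\in\Lambda$, and equals $d_l(\nu_{ps})$ otherwise.

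Put $c'_{pkl}=(k-s)c_{pkl}$ for $k>s$ and $l\in\Lambda$, and let $c'$ agree with $c$ elsewhere. These constants are nonzero by the assumption on the characteristic. By induction, choose distinct $y_i$ for which $\Sigma_{s+1}(c')$ has only the zero solution. We claim:

(∗) A solution of the relaxed system with $\tau_l=0$ for all $l\notin\Lambda$ is zero.

For $l\notin\Lambda$, (8) already gives the equations (6) of worker $p$ in $\Sigma_{s+1}(c')$. For $l\in\Lambda$, we obtain those equations by taking $H$ divisible by $X-s$, where $X$ is the variable of $H$. So $g_{s+1},\dots,g_K$ solve $\Sigma_{s+1}(c')$ and vanish. For $l\in\Lambda$ we have $d_l(\nu_{ps})\ge1$, and $H=1$ now gives $\tau_l=0$. This proves (∗).

Identify $\tau$ with $\sum_l\tau_l(y-y_p)^l$ in $R=\mathbb F[y]/(y-y_p)^\mu$. Let $S\subseteq R$ be the space of $\tau$-components of solutions of the relaxed system. By (∗),
$$\dim S\le\mu-m .$$

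**Step 2: the points $y_i$ with $i\in D$ can be moved.** The solution space of the relaxed system does not change when these points move, as long as all $N$ points remain distinct. This is clear if $s=K$.

If $s<K$ and $i\in D$, then (S3) leaves two cases.

- All $w_{ik}$ with $k>s$ are positive. Then $\epsilon_i=0$, so $V$ allows no pole at $y_i$, and worker $i$ contributes no equation.
- All $w_{ik}$ with $k>s$ are negative. Then $\epsilon_i=1$, and the equations of worker $i$ say exactly that $g_{s+1},\dots,g_K$ have no pole at $y_i$.

In both cases $y_i$ disappears from the conditions on the rational functions $g_k$. In particular, $S$ and (∗) are unaffected.

**Step 3: the constraint from column $s$.** Consider a solution of $\Sigma_s(c)$. By (4), (7) and (S1),
$$\Pi g_s=h\prod_{i\ne p}(y-y_i)^{M_{is}},\qquad\deg h<m .$$
So the vector $\tau=([g_s]_{pl})_l\in S$ is the class of $\psi h$ in $R$, where
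$$\psi=\prod_{i\ne p}(y-y_i)^{M_{is}-\epsilon_i\mu}$$
is a unit of $R$. It suffices to choose the $y_i$ with $i\in D$ so that the map
$$\{h:\deg h<m\}\longrightarrow R/S,\qquad h\longmapsto\psi h,\tag{9}$$
is injective. Indeed, we then get $h=0$, hence $g_s=0$ and $\tau=0$, and (∗) shows that the solution is zero.

If $m=0$, injectivity is trivial. If $m=\mu$, then $S=0$ and (9) is again injective.

Let $0<m<\mu$, and put $e=\sum_{i\in D}(M_{is}-\epsilon_i\mu)$. The entries of column $s$ outside $D\cup\{p\}$ are $0$ or $\mu$. Since $\mu\mid L$, it follows that $\mu\mid e+m$. In particular, $D\neq\emptyset$. By (S1) and (3), we also have $-L<e+m\le L$.

Keep $S$ and the $y_i$ with $i\notin D$ fixed. Injectivity of (9) is a Zariski-open condition on $(y_i)_{i\in D}\in(\mathbb F\setminus\{y_p\})^D$. If all these coordinates equal $y_p-z$, then
$$\psi=\psi_0\,(y-y_p+z)^e,$$
where $\psi_0$ is a unit that does not depend on $z$. Lemma 3, applied to $\psi_0^{-1}S$ in the variable $y-y_p$, shows that the open set is nonempty. It therefore contains a point at which all the $y_i$ are distinct. ∎

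### 2.4 Completion of the proof

Say that a rational function regular at $(x_i,y_i)$ *vanishes on $Z(n)$* there if its Taylor coefficients indexed by $Z(n)$ are zero. For $f\in\mathcal P_{K,L}$ this is equivalent to the vanishing of the corresponding derivatives, since the relevant factorials are nonzero in $\mathbb F$.

The set $Z(n)$ is closed under decreasing either coordinate. Vanishing on $Z(n)$ is therefore unaffected by multiplication by a function that is regular and nonzero at the point.

It suffices to find points, with distinct $y_i$, such that the only $f\in\mathcal P_{K,L}$ that vanishes on $Z(n_i)$ at $(x_i,y_i)$ for every $i$ is zero.

**Removing full strips.** Write $n_i=q_iK\mu+n_i'$ with $0\le n_i'<K\mu$. For $l<q_i\mu$, the coefficient of $(y-y_i)^l$ in such an $f$ has degree less than $K$ in $x$ and vanishes to order $K$ at $x_i$. It is therefore zero. Hence
$$f=\tilde f\prod_i(y-y_i)^{q_i\mu},\qquad\tilde f\in\mathcal P_{K,L'},\qquad L'=L-\mu\sum_iq_i,$$
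and $\tilde f$ vanishes on $Z(n_i')$ at $(x_i,y_i)$. Here $\mu\mid L'$ and $\sum n_i'=KL'$. If $L'=0$, then $f=0$. So we may assume that every $n_i<K\mu$.

**Degenerating the $x_i$.** Apply Lemma 4 and write $\lambda_i(k)=\alpha_ik+\beta_i$. Put
$$F_i=\{k:w_{ik}<0\},\qquad\pi_i(X)=\prod_{k\in F_i}(X-k).$$
Let $c_{ikl}=\pi_i(k)$ when $w_{ik}=0$, and $c_{ikl}=1$ otherwise. These constants are nonzero because $1,\dots,K$ are distinct in $\mathbb F$. Fix distinct $y_i$ for which $\Sigma_1(c)$ has only the zero solution, using Lemma 5.

For $t\ne0$, set $x_i=t^{\alpha_i}$. Identify $f\in\mathcal P_{K,L}$ with $(g_1,\dots,g_K)\in V^K$ through
$$\frac{x\,f(x,y)}{\Pi(y)}=\sum_{k=1}^Kt^{-\theta_k}x^kg_k(y).$$
The factor $x(y-y_i)^{\epsilon_i\mu}/\Pi$ is regular and nonzero at $(x_i,y_i)$. So $f$ vanishes on $Z(n_i)$ there exactly when, for each $l<\mu$, the polynomial $\sum_kt^{-\theta_k}[g_k]_{il}\,x^k$ vanishes to order $d_l(n_i)$ at $x_i$.

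Apply the operators $x^j\partial_x^j$ for $j<d_l(n_i)$ and multiply by $t^{\beta_i}$. The condition becomes
$$\sum_{k=1}^KH(k)\,t^{w_{ik}}[g_k]_{il}=0\qquad\text{for all }H\text{ with }\deg H<d_l(n_i).\tag{10}$$

By (S1) and (S2), $n_i=\mu|F_i|+\nu_{i1}$, so $d_l(n_i)=|F_i|+d_l(\nu_{i1})$. A basis for the polynomials $H$ in (10) therefore consists of
$$\frac{\pi_i(X)}{X-k_0}\quad(k_0\in F_i),\qquad\qquad\pi_i(X)X^j\quad(0\le j<d_l(\nu_{i1})).$$

For $H$ of the first kind, only $k_0$ and the indices $k$ with $w_{ik}\ge0$ contribute to (10). Multiply this equation by the positive power $t^{-w_{ik_0}}$. Its coefficients become polynomials in $t$, and at $t=0$ it is equivalent to $[g_{k_0}]_{il}=0$. This is (5).

For $H$ of the second kind, only the indices $k$ with $w_{ik}\ge0$ contribute. The coefficients are already polynomials in $t$, and at $t=0$ these equations give (6).

We have obtained $KL$ linear equations on the $KL$-dimensional space $V^K$, with coefficients in $\mathbb F[t]$. For $t\ne0$ they are equivalent to the interpolation conditions. At $t=0$ they are equivalent to $\Sigma_1(c)$. Their determinant is thus nonzero at $t=0$, and hence at some $t\neq0$. This proves Theorem 1 for BPC-NZO. Exchanging $x$ and $y$ proves it for BPC-ZZO. ∎

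**Corollary 6.** *The derivative-free variant in [1], in which worker $i$ computes $A(x_{ij})B(y_{il})$ in zig-zag order, also has threshold $KL$ for almost all real points.*

*Proof.* The set $Z(n_i)$ is closed under decreasing either coordinate. So, for distinct nodes, the values indexed by it determine the divided differences $f[x_{i0},\dots,x_{ij};\,y_{i0},\dots,y_{il}]$ with $(j,l)\in Z(n_i)$. The determinant of these functionals is a polynomial in the nodes. At $x_{ij}=x_i$ and $y_{il}=y_i$ it becomes a nonzero constant times the determinant of Theorem 1. ∎

## 3. Proof of Theorem 2

Suppose that the determinant vanishes identically. We classify the bilinear forms that annihilate the tensors by rank, and count dimensions. This idea is used by Schofield [13] for quivers and by Belkale [14] for Schubert calculus. A convexity inequality then turns (2) into a contradiction.

### 3.1 Reduction to Young diagrams

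We use the standard shifting operation. Fix $i$ and $k<k'$. Form $E_i'$ by moving each $(k',l)\in E_i$ to $(k,l)$ whenever $(k,l)\notin E_i$.

In the determinant, substitute $u_{ik}+\varepsilon u_{ik'}$ for $u_{ik'}$. For each $l$ such that both cells lie in $E_i$, subtract row $(k,l)$ from row $(k',l)$ and divide the latter by $\varepsilon$. Setting $\varepsilon=0$ now gives the determinant for $E_i'$, up to sign. So that determinant also vanishes identically.

The same argument applies to the second coordinate. Each nontrivial move decreases the sum of the coordinates of the cells. We may therefore assume that every $E_i$ is closed under decreasing either coordinate.

### 3.2 Three dimension inequalities

Let $\Omega$ be the affine space of all choices $(u,v)$ of the vectors. For each choice there is a nonzero bilinear form $\phi$ on $\mathbb F^K\times\mathbb F^L$ with
$$\phi(u_{ik},v_{il})=0\qquad(i\in[N],\ (k,l)\in E_i).$$
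The *type* of such a triple $(u,v,\phi)$ consists of:

- the rank $\rho\ge1$ of $\phi$;
- the dimension $p_i(k)$ of the span of $u_{i1},\dots,u_{ik}$ modulo the left kernel of $\phi$, for all $i$ and $0\le k\le a$;
- the dimension $q_i(l)$ of the span of $v_{i1},\dots,v_{il}$ modulo the right kernel of $\phi$, for all $i$ and $0\le l\le b$.

There are finitely many types. So for some type, the constructible set $\Gamma$ of triples of that type has dense image in $\Omega$. Fix this type.

If $(k,l)\in E_i$, then the two spans above are orthogonal under a nondegenerate pairing of $\rho$-dimensional spaces. Hence
$$p_i(k)+q_i(l)\le\rho\qquad\text{for }(k,l)\in E_i.\tag{11}$$

Let $I_i=\{k\in[a]:p_i(k)>p_i(k-1)\}$ and $J_i=\{l\in[b]:q_i(l)>q_i(l-1)\}$. Define
$$X_i=\sum_{k\in[a]\setminus I_i}(\rho-p_i(k)),\qquad Y_i=\sum_{l\in[b]\setminus J_i}(\rho-q_i(l)),\qquad T_i=|E_i\cap(I_i\times J_i)|,$$
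and let $X,Y,T$ be their sums over $i$.

**Lemma 7.** *We have*
$$X\le\rho(K-\rho),\qquad Y\le\rho(L-\rho),\qquad X+Y+T\le\rho(K+L-\rho)-1 .$$

*Proof.* Fix the left kernel $U$, and choose the vectors $u_{ik}$ in order. If $k\notin I_i$, then $u_{ik}$ lies in $U+\operatorname{span}(u_{i1},\dots,u_{i,k-1})$, which has codimension $\rho-p_i(k)$. So, for fixed $U$, the admissible $u$ form a set of codimension at least $X$.

The subspace $U$ ranges over a Grassmannian of dimension $\rho(K-\rho)$, and the union of these sets is dense in the space of all $u$. This gives the first inequality. The second is symmetric.

Now fix $\phi$, choose $u$ as above, and then choose the $v_{il}$ in order. If $l\notin J_i$, then $v_{il}$ lies in a subspace of codimension $\rho-q_i(l)$. If $l\in J_i$, then $v_{il}$ is annihilated by the linearly independent forms $\phi(u_{ik},\cdot)$ with $k\in I_i$ and $(k,l)\in E_i$.

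Forms of rank $\rho$ make up a variety of dimension $\rho(K+L-\rho)$. Therefore
$$\dim\Gamma\le\rho(K+L-\rho)+\dim\Omega-X-Y-T .$$
On the other hand, $\phi$ can be rescaled, so every nonempty fibre of $\Gamma\to\Omega$ has dimension at least $1$. Hence $\dim\Gamma\ge\dim\Omega+1$, which gives the third inequality. ∎

### 3.3 An inequality for each worker

**Lemma 8.** *There are real numbers $\alpha,\beta\ge0$ with*
$$\alpha\rho(K-\rho)+\beta\rho(L-\rho)=(K-\rho)(L-\rho)\tag{12}$$
*such that, for every $i$,*
$$|E_i|\le X_i+Y_i+T_i+\alpha X_i+\beta Y_i.\tag{13}$$

*Proof.* Fix $i$; the constants chosen below will not depend on it. Write
$$P=|I_i|,\qquad Q=|J_i|,\qquad\xi_k=\rho-p_i(k),\qquad\eta_l=\rho-q_i(l),\qquad r_+=\max(r,0).$$
Let $W$ be the number of cells $(k,l)\in E_i$ with $k\notin I_i$ and $l\notin J_i$.

For $k\notin I_i$, the $l$ with $(k,l)\in E_i$ form an initial interval. By (11), at most
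$$\min(\xi_k,Q)=\xi_k-(\xi_k-Q)_+$$
of them lie in $J_i$. The symmetric bound holds for $l\notin J_i$. Thus
$$|E_i|\le T_i+X_i+Y_i+W-\sum_{k\notin I_i}(\xi_k-Q)_+-\sum_{l\notin J_i}(\eta_l-P)_+ .$$
So (13) will follow from
$$W\le\sum_{k\notin I_i}\big(\alpha\xi_k+(\xi_k-Q)_+\big)+\sum_{l\notin J_i}\big(\beta\eta_l+(\eta_l-P)_+\big).\tag{14}$$

If $\rho=K$, then $X=0$ by Lemma 7. By (2), every $\xi_k\ge K-a>0$, so $I_i=[a]$ and $W=0$. We can then take $\alpha=\beta=0$. The case $\rho=L$ is symmetric.

Assume that $\rho<\min(K,L)$. The functions
$$G(\xi)=\frac{\xi}{b-\xi}\ \ (0\le\xi<b),\qquad F(\eta)=\frac{\eta}{a-\eta}\ \ (0\le\eta<a)$$
are convex and have positive derivatives. Put $\xi_*=b\rho/L$ and $\eta_*=a\rho/K$. Hypothesis (2) says exactly that $\xi_*+\eta_*\le\rho$.

Choose $\alpha,\beta>0$ with
$$\alpha G'(\xi_*)=\beta F'(\eta_*)=:\kappa,\qquad\alpha G(\xi_*)+\beta F(\eta_*)=1 .$$
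Since $G(\xi_*)=\rho/(L-\rho)$ and $F(\eta_*)=\rho/(K-\rho)$, the second equation is (12). By convexity, whenever $0\le\xi<b$, $0\le\eta<a$ and $\xi+\eta\ge\rho$,
$$\alpha G(\xi)+\beta F(\eta)\ge1+\kappa(\xi+\eta-\xi_*-\eta_*)\ge1.\tag{15}$$

If $W=0$, then (14) is trivial. Otherwise $P<a$ and $Q<b$. For $k\notin I_i$ and $l\notin J_i$, define the nonnegative numbers
$$\gamma_k=\frac{\alpha\xi_k+(\xi_k-Q)_+}{b-Q},\qquad\delta_l=\frac{\beta\eta_l+(\eta_l-P)_+}{a-P}.$$
We claim that $\gamma_k+\delta_l\ge1$ whenever $(k,l)\in E_i$.

We may assume that $\gamma_k<1$ and $\delta_l<1$. Then $\xi_k<b$ and $\eta_l<a$. Moreover,
$$\alpha\xi_k=\gamma_k(b-Q)-(\xi_k-Q)_+\le\gamma_k(b-Q)-\gamma_k(\xi_k-Q)=\gamma_k(b-\xi_k).$$
So $\gamma_k\ge\alpha G(\xi_k)$, and likewise $\delta_l\ge\beta F(\eta_l)$. By (11), $\xi_k+\eta_l\ge\rho$, so (15) proves the claim.

Summing over all pairs with $k\notin I_i$ and $l\notin J_i$ gives
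$$W\le(b-Q)\sum_{k\notin I_i}\gamma_k+(a-P)\sum_{l\notin J_i}\delta_l,$$
which is (14). ∎

Finally, sum (13) over $i$ and apply Lemma 7 and (12):
$$KL=\sum_i|E_i|\le\rho(K+L-\rho)-1+(K-\rho)(L-\rho)=KL-1 .$$
This contradiction proves Theorem 2. ∎

## 4. The role of the hypotheses

**Divisibility in Theorem 1.** A classical defective case (see [15]) shows that $\mu\mid L$ cannot be dropped. Take $K=3$, $\mu=2$ and $L=2r+1\ge3$. Let $L$ workers return three results each, namely the values of $f$, $\partial_yf$ and $\partial_xf$.

Some nonzero $g$ with $\deg_xg\le1$ and $\deg_yg\le r$ vanishes at the $2r+1$ points, since such polynomials have $2r+2$ coefficients. Then $g^2\in\mathcal P_{3,L}$ is annihilated by all $KL$ functionals.

For $L\ge7$ this example satisfies (2) with $a=b=2$. So Theorem 2 would be false with derivative encodings in place of generic ones.

**The storage condition in Theorem 2.** The following converse applies to every choice of coefficient vectors.

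**Proposition 9.** *Let $K\ge2$, $1\le a\le K$ and $2\le b\le L$, and put $n=\lfloor L/b\rfloor+1$. Suppose that $N\ge n$, $Nab\ge KL$ and*
$$\frac aK+\frac1n>1 .$$
*Then, for every choice of vectors, some $KL$ of the $Nab$ tensors $u_{ik}\otimes v_{il}$ are linearly dependent.*

*Proof.* Put $b_1=\dots=b_{n-1}=b$ and $b_n=L+1-(n-1)b$, so that $1\le b_n\le b$. The hypothesis gives $n(K-a)\le K-1$. So we can choose integers $r_1,\dots,r_n\ge K-a$ with $r_1\ge1$ and $\sum r_i=K-1$.

From worker $i\le n$, take the tensors with $k\le K-r_i$ and $l\le b_i$. Since $b_1\ge2$ and $r_1\ge1$, their number is
$$K(L+1)-\sum_ir_ib_i\le KL .$$
It suffices to show that these tensors are dependent. This is clear if the chosen vectors $u_{ik}$ of some worker are dependent.

Otherwise the $n$ spans of these vectors have total codimension $K-1$, so they contain a common vector $u\neq0$. The $L+1$ chosen vectors $v_{il}$ satisfy a nontrivial linear relation. Tensor this relation with $u$, and expand $u$ in each worker's vectors. The result is a nontrivial relation among the chosen tensors. ∎

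For $K=L\ge2$ and $a=b$, with enough workers, an MDS code of this form therefore exists if and only if $2a\le K$. This is exactly condition (2). When $2\le b\le L$ and $b$ divides $L+1$, the necessary condition reads $a/K+b/(L+1)\le1$, against the sufficient condition $a/K+b/L\le1$.

We have not determined the optimal threshold for storage sizes covered by neither theorem, nor whether Theorem 2 holds with Vandermonde coefficient vectors.
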